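\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Certifying high-dimensional spatial entanglement with a camera at any level of accidental coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cameras probe spatial entanglement in thousands of modes at once, but they record many accidental coincidences. Experiments subtract these or assume a Gaussian state. Existing position-momentum criteria that do neither fail once half of the coincidences are accidental. We derive criteria that hold for every state, use only the raw near-field and far-field distributions, and have no such limit. Let $p>0$ be the fraction of true pairs and $\cN$ the number of modes. For a Gaussian pump with beam-quality factor below $\sqrt2$, the criteria certify a Schmidt number proportional to $\cN$ and $(p-o(1))\log_2\cN$ distillable ebits. To leading order this is all the entanglement present, whereas earlier criteria give $\max(0,2p-1)\log_2\cN$. We also prove that the threshold $\sqrt2$ cannot be raised by any analysis of the same two measurements.
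\end{abstract}

\maketitle

Entanglement in many dimensions carries more information per photon than qubit entanglement and survives stronger noise~\cite{ecker}. A convenient source is spontaneous parametric down-conversion (SPDC), whose photon pairs are entangled in transverse position and momentum~\cite{walborn}. Both variables can be measured with lenses and a camera, in the near field (NF) and the far field (FF) of the crystal.

Before this resource is used, it must be certified from the recorded counts. One approach relies on variances~\cite{howell}, for which the optimal bound on the entanglement of formation~\cite{gao} and several Schmidt-number bounds~\cite{mishra} are now available. Others rely on conditional entropies~\cite{schneeloch} or on correlations in two mutually unbiased bases~\cite{erker,bavaresco,morelli}.

All of these suffer from accidental coincidences. In high dimension, a small uncorrelated background dominates the variances. The entropic and two-basis criteria are more tolerant, but stop working when half of the events are accidental. This limit looks fundamental, since an equal mixture of a position-correlated and a momentum-correlated separable state shows both correlations half of the time. Further bases help~\cite{ecker}, at the price of further optics.

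Camera experiments have therefore relied on additional hypotheses. Dimensions of $48$~\cite{ndagano} and $62$~\cite{zhang} were obtained after background subtraction. Courme \textit{et al.}\ avoided subtraction with a time-stamping camera and reported a dimension above $14$, but assumed a pure double-Gaussian state~\cite{courme}. A later study found that current cameras could not drop both hypotheses with the variance and entropic criteria~\cite{guitter}. Here we show theoretically that, for a pump of good beam quality, the same two imaging configurations certify high-dimensional entanglement at any accidental fraction, with neither hypothesis. For double-Gaussian sources we determine exactly when this is possible.

We consider $n$ transverse axes ($n=2$ for a camera), set $\hbar=1$, and write $\log$ for $\log_2$. The photon positions $x_1,x_2$ and momenta $k_1,k_2$ define two conjugate pairs,
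\begin{align*}
X&=(x_1+x_2)/2, & v&=k_1+k_2,\\
u&=x_1-x_2, & w&=(k_1-k_2)/2 .
\end{align*}
The NF configuration gives the joint probability distribution (JPD) $\Gamma(X,u)$, with a correlation peak at $u=0$. The FF JPD has a peak at $v=0$. Let $U$ and $V$ be balls centred on these peaks, with volumes $|U|$ and $|V|$. From the raw data we form
\begin{align}
\phi(s)&=\av{e^{is\cdot v}},\\
B(s)&=\int_{u\notin U}\!du\int\! dX\sqrt{\Gamma(X,u)\Gamma(X+s,u)} .
\end{align}
The FF quantity $\phi(s)$ measures coherence under a shift of both photons by $s$. The NF quantity $B(s)$ bounds the coherence that events outside the peak can supply. Any excess must come from pairs that are correlated in both planes. Bounding coherences by populations is the idea behind Refs.~\cite{erker,bavaresco}, and characteristic functions enter the uncertainty relations of Ref.~\cite{rudnicki}. The new step is to compare $\phi$ and $B$ one shift at a time and to select large shifts, where the background contributes least.

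We denote the Schmidt number by $d$, the entanglement of formation by $E_F$, and the two-way distillable entanglement by $E_D\le E_F$. All proofs are in the supplementary document.

\textbf{Theorem 1.} \textit{Every two-photon state satisfies the following bounds.}

\textit{(a) For every vector $\theta$,}
\begin{equation}\label{schmidt}
d\,|U|\,\av{\cosh(2\theta\cdot X)}\ge\int e^{\theta\cdot s}\big[|\phi(s)|-B(s)\big]_+ds ,
\end{equation}
\textit{where $[\,\cdot\,]_+$ is the positive part.}

\textit{(b) Let $T(v)=\int e^{is\cdot v}g(s)ds$ be real, with $g$ integrable, and set}
\begin{equation}\label{m}
m=\av{\min(1_V,T)}-\int|g(s)|B(s)\,ds .
\end{equation}
\textit{If $D=(2\pi)^n/(|U||V|)\ge4$, then}
\begin{align}
&d\ge mD,\qquad E_F\ge m\log D-1,\label{ef}\\
&E_D\ge m\log D-C_n\log\log D ,\label{ed}
\end{align}
\textit{where $C_n$ depends only on $n$.}

To see what Theorem 1 certifies, we evaluate it on the usual model of SPDC. The model only predicts the data, and the certificate does not assume it. True pairs are in a state $\rho_0=\tau\otimes\omega_\epsilon$. The state $\tau$ of $(X,v)$ is set by the pump, with position density $R$ and momentum density $Q$. The state $\omega_\epsilon$ of $(u,w)$ is set by phase matching, with densities $\epsilon^{-n}J(u/\epsilon)$ and $\epsilon^nI(\epsilon w)$. We only require $J$ and $I$ to have a finite moment of some positive order. The number of modes is $\cN=\epsilon^{-n}$, up to a constant. Accidental coincidences combine photons from different pairs, so the recorded state is
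\begin{equation}\label{model}
\rho=p\,\rho_0+(1-p)\,\rho_1\otimes\rho_2,\qquad 0<p\le1,
\end{equation}
where $\rho_1,\rho_2$ are the marginals of $\rho_0$. We call a state \textit{compatible} if it has the same two JPDs as $\rho$. Limits are taken as $\cN\to\infty$ with $p,\tau,J,I$ fixed.

Let $\phi_0(s)=\int e^{is\cdot v}Q\,dv$ and $a(s)=\int\sqrt{R(X)R(X+s)}\,dX$. A true pair is born at one point of the pump, so its coherence can reach $a(s)$. An accidental pair is born at two independent points and reaches only $a(s)^2$. At large shifts the true pairs can therefore dominate, however rare they are.

\textbf{Theorem 2.} \textit{Suppose that}
\begin{equation}
\gamma=\sup_s\big[p|\phi_0(s)|-(1-p)a(s)^2\big]>0 .
\end{equation}
\textit{Then, for large $\cN$, every compatible state has $d\ge c\,\cN$ with $c>0$ independent of $\cN$, and $E_D\ge(\gamma-o(1))\log\cN$. A coherent pump with nonnegative amplitude, of any profile, has $\gamma>0$ for all $p$, with $\gamma=p^2/[4(1-p)]$ for $p\le2/3$.}

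The choice $s=0$ gives the familiar value $2p-1$. For a Gaussian pump, combining many shifts gives the optimal result. Let $R$ and $Q$ be centred Gaussians with standard deviations $\Delta$ and $\sigma_v$ per axis. Then $\mu=2\sigma_v\Delta\ge1$ is the beam-quality factor, usually written $M^2$. We call the source double-Gaussian if $u$ and $w$ are also centred Gaussians, with standard deviations $\sigma_u$ and $\Delta_w$. In that case we put $\nu=2\sigma_u\Delta_w\ge1$ and $\delta=\sigma_u\sigma_v$, and assume $\delta<1$. Finally, let $E^{\min}$ be the infimum of $E_F$, or of $E_D$, over compatible states. It is the most that any criterion can certify.

\textbf{Theorem 3.} \textit{(a) For a Gaussian pump with $\mu<\sqrt2$, any phase matching and any $p>0$,}
\begin{equation}\label{main}
E^{\min}=(p+o(1))\log\cN .
\end{equation}
\textit{The recorded state $\rho$ has the same entanglement to this order. The lower bound is attained by Theorem 1, which also gives $d\ge c\,\cN$.}

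\textit{(b) For a double-Gaussian source,}
\begin{equation}
\frac{E^{\min}}{\log\cN}\to
\begin{cases}p,&\min(\mu,\nu)<\sqrt2,\\ \max(0,2p-1),&\min(\mu,\nu)\ge\sqrt2 .\end{cases}
\end{equation}

\textit{(c) For a double-Gaussian source with $p\le1/2$ and any $\delta<1$, a compatible separable state exists if and only if $\min(\mu,\nu)^2+\delta^2\ge2$.}

The threshold has a simple origin. To imitate the FF peak, a separable state needs wave packets of momentum spread at most $\sigma_v/\sqrt2$. When $\mu<\sqrt2$, such packets are wider than the NF beam. Hardy's uncertainty principle~\cite{hardy} shows that they cannot account for even a small part of the peak. Table~\ref{tab} compares the results with earlier criteria.

\begin{table}[ht]
\begin{tabular}{lcc}
\hline
Criterion & Ebits$/\log\cN$ & Needs\\
\hline
Covariances~\cite{gao,mishra} & $0$ if $p<1$ & $p\to1$\\
Entropies~\cite{schneeloch} & $2p-1$ & $p>1/2$\\
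Two bases~\cite{bavaresco,morelli} & $2p-1$ & $p>1/2$\\
Theorem 3, $\mu<\sqrt2$ & $p$ & $p>0$\\
\hline
Entanglement present & $p$ & \\
\hline
\end{tabular}
\caption{\label{tab}Entanglement certified from raw data as $\cN\to\infty$. The two-basis entry refers to ideal discrete bases and white noise.}
\end{table}

The gain already appears at the scale of present experiments. Take a pure double-Gaussian source with $n=2$ and $\delta=0.05$, close to the products $0.045$ and $0.052$ measured in Ref.~\cite{courme}. With two thirds of the coincidences accidental, the earlier criteria in Table~\ref{tab} detect no entanglement. Inequality~\eqref{schmidt} gives $d\ge29$ using only shifts $|s|\le3.3/\sigma_v$. With all shifts and exact distributions, it gives $d\ge400$ for every $p>0$. For comparison, under the Gaussian assumption such widths gave a dimension above $14$ in Ref.~\cite{courme}, or about $57$ if its two values of $E_F$ are added.

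We have shown that one half is not a fundamental limit on the accidental fraction in position-momentum certification. Below the threshold $\sqrt2$, the raw data certify, to leading order, all the entanglement of the recorded state, and this entanglement is distillable. Ideal data are not required. For each $\eta>0$, a number of coincidences independent of $\cN$, recorded on $O(\cN)$ pixels, certifies $(p-\eta)\log\cN$ ebits when $\cN$ is large.

Some limitations remain. We have not reanalysed experimental data, and the numbers above are predictions for a model source. The optics are trusted, and the coincidences in both planes must be fair samples of the same state. We give no rate for the $o(1)$ in Eq.~\eqref{main}, and the required statistics may be large near the threshold or at small $p$. Dark counts outside the beam leave Theorem 1 valid, but they increase $B$ and weaken it.

Finally, the FF peak must be resolved, since blur increases $\mu$. If the $0.8$~mm pump diameter of Ref.~\cite{courme} is a $1/e^2$ diameter, the published widths give $\mu\approx1.5$--$1.6$. Removing the variance due to pixels of $5.7\times10^3$~m$^{-1}$ leaves $\mu\approx1.2$--$1.3$. This rough estimate suggests that finer FF sampling could bring that apparatus below the threshold.

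\section*{Supplementary document}

\noindent\textbf{Proof of Theorem 1.}
Decompositions into pure states may be continuous. Since $e^{is\cdot v}$ shifts $X$ by $s$ and leaves $u$ unchanged, the Cauchy--Schwarz inequality over any decomposition gives
\begin{equation}\label{out}
|\av{e^{is\cdot v}1_{u\notin U}}|\le B(s).
\end{equation}
Next, let $\psi=\sum_{i\le d}c_if_i\otimes f_i'$ be a Schmidt decomposition. For almost every $u$,
\begin{align}
\int|\psi(X,u)|\,dX&\le\sum_ic_i\!\int|f_i(X+\tfrac u2)f_i'(X-\tfrac u2)|\,dX\nonumber\\
&\le\sum_ic_i\le\sqrt d\,\|\psi\| .\label{l1}
\end{align}

For (a), we may assume that the left side of Eq.~\eqref{schmidt} is finite. Put $\phi_U(s)=\av{e^{is\cdot v}1_U(u)}$. The factors $e^{\pm\theta\cdot X}$ act as local filters, as in entanglement concentration~\cite{bennett}, and do not raise the Schmidt rank. For a pure state, substituting $X'=X+s$ and using Eq.~\eqref{l1} twice gives
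\begin{align*}
\int e^{\theta\cdot s}|\phi_U|\,ds
&\le\int_U\!du\!\int\! e^{-\theta\cdot X}|\psi|\,dX\!\int\! e^{\theta\cdot X'}|\psi|\,dX'\\
&\le d\,|U|\,\|e^{-\theta\cdot X}\psi\|\,\|e^{\theta\cdot X}\psi\|\\
&\le d\,|U|\,\av{\cosh(2\theta\cdot X)} .
\end{align*}
The left side is convex in the state and the right side is linear, so this extends to Schmidt number $d$. Equation~\eqref{out} gives $|\phi_U|\ge[|\phi|-B]_+$, which proves (a).

For (b), $u$ and $v$ commute, so $\Pi=1_U(u)1_V(v)$ is a projector. With $G=\min(1_V,T)$ we have, pointwise,
\[
\Pi\ge G\,1_U\ge G-T\,1_{u\notin U}.
\]
Equation~\eqref{out} then gives $\av\Pi\ge m$.

The joint density of $(u,v)$ in a pure state is $(2\pi)^{-n}|\int e^{-iv\cdot X}\psi\,dX|^2$, which is at most $d/(2\pi)^n$ by Eq.~\eqref{l1}. Hence $\av\Pi\le d/D$ for Schmidt number $d$, and $d\ge mD$.

The entanglement entropy of a pure state $\psi$ equals its relative entropy to the separable state $\sum_ic_i^2|f_if_i'\rangle\langle f_if_i'|$~\cite{vedral}, for which $\av\Pi\le1/D$. Measuring $\Pi$ cannot increase relative entropy. The entanglement entropy is therefore at least $\av\Pi_\psi\log D-1$. Averaging over a decomposition proves Eq.~\eqref{ef}.
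\\\\
\noindent\textbf{Distillation.}
To prove Eq.~\eqref{ed}, we extract qudits by periodic binning~\cite{gkp,tasca}. Let $r_U,r_V$ be the radii of the balls, and set
\[
L=\lceil\log D\rceil,\qquad M=L\lfloor2\pi/(L^3r_Ur_V)\rfloor .
\]
We may assume $m>0$. We may also assume $M>0$, since otherwise $D$ is bounded and $C_n$ absorbs the claim. Put $b_x=Lr_U$, $b_k=2\pi/(Mb_x)\ge Lr_V$ and $z=e^{2\pi i/M}$. On each axis define
\[
Z_j=z^{\lfloor(x_j-\xi)/b_x\rfloor},\qquad Y_j=z^{\lfloor(\pm k_j-\zeta)/b_k\rfloor},
\]
with the upper sign for photon 1. The shared random offsets $\xi,\zeta$ are uniform over a full period.

The operator $Y_j$ is $e^{\pm ib_xk_j}$ times a $b_k$-periodic function of $k_j$. That function commutes with $Z_j$, which has period $2\pi/b_k$. Thus $Y_jZ_j=z^{\pm1}Z_jY_j$ and $Y_j^M=Z_j^M=1$, so each photon contains a qudit of dimension $K=M^n$. The projector $P$ onto $Z_1Z_2^\dagger=Y_1Y_2^\dagger=1$ on all axes tests for a maximally entangled state $\Phi$ of these qudits.

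Averaged over the offsets, the two conditions on axis $i$ fail with probabilities at most $|u_i|/b_x$ and $|v_i|/b_k$. The average $\bar P$ is invariant under the translations generated by $u$ and $v$, so it commutes with $\Pi$. The union bound gives $\bar P\ge\Pi\bar P\Pi\ge(1-2n/L)\Pi$.

Twirling~\cite{horodecki} now yields $\lambda\Phi+(1-\lambda)\openone/K^2$ with $\lambda\ge m-2n/L-K^{-2}$. Both parties measure in which of $L$ equal blocks their qudit lies and keep matching outcomes, a standard step for isotropic states~\cite{rains}. This leaves a maximally entangled state of dimension $K/L$ with weight $\lambda$, and white noise with weight $(1-\lambda)/L$. The hashing inequality $E_D\ge S(A)-S(AB)$~\cite{devetak} gives a yield of at least $(\lambda-1/L)\log(K/L)-1$ when $\lambda\ge0$. If $\lambda<0$, then $m\log D$ is bounded and there is nothing to prove. Since $\log K=\log D+O(\log L)$, Eq.~\eqref{ed} follows.
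\\\\
\noindent\textbf{Limit of many modes.}
Take $U=\epsilon U_0$ and $\ell=1-\int_{U_0}J$. For fixed $U_0$ and $V$, $D$ is proportional to $\cN$. We claim that
\begin{align}
\limsup B(s)&\le p\ell+(1-p)a(s)^2,\label{limB}\\
\lim\av{G(v)}&=p\!\int GQ\,dv \label{limG}
\end{align}
for every bounded $G$ that vanishes at infinity.

Write $\Gamma=p\Gamma_0+(1-p)\Gamma_1$ according to Eq.~\eqref{model}. Subadditivity of the square root bounds $B$ by four terms. The $\Gamma_0\Gamma_0$ term is at most $p\ell$. The single-photon position densities tend to $R$ in $L^1$, so the $\Gamma_1\Gamma_1$ term is at most $(1-p)a(s)^2+o(1)$. Splitting the integral at $|u|=r$ bounds each cross term by
\[
\sqrt{\Gamma_1(|u|\le r)}+\sqrt{\Gamma_0(|u|>r)} .
\]
This vanishes when $\epsilon\to0$ and then $r\to0$, proving Eq.~\eqref{limB}.

For accidental pairs, $v$ is the sum of an independent variable and one with density $\epsilon^nI(\epsilon w)$. Its probability of lying in any fixed ball tends to zero, proving Eq.~\eqref{limG}.

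The function $\min(1_V,T)$ vanishes at infinity, and $B\le1$. Hence
\begin{align}
\liminf m\ge{}&p\!\int\min(1_V,T)\,Q\,dv\nonumber\\
&-(1-p)\!\int|g|\,a^2ds-\ell\|g\|_1 .\label{limm}
\end{align}
The last term is made arbitrarily small by choosing $U_0$ after $g$.
\\\\
\noindent\textbf{Proof of Theorem 2.}
Fix $s$ and take
\[
T(v)=e^{-\beta^2|v|^2/2}\cos(s\cdot v-\arg\phi_0(s)).
\]
Then $|g|$ is at most the average of two normal densities of width $\beta$ centred at $\pm s$. The function $a$ is even and continuous. As $\beta\to0$ and $V$ grows, Eq.~\eqref{limm} therefore gives $\liminf m\ge p|\phi_0(s)|-(1-p)a(s)^2$, up to an arbitrarily small error. Theorem 1(b) gives the bounds.

For a nonnegative pump amplitude, $\phi_0=a$. This function equals $1$ at the origin and tends to $0$ at infinity, so it takes every value in $(0,1]$. Maximizing $pa-(1-p)a^2$ gives the last statement.
\\\\
\noindent\textbf{Proof of Theorem 3(a).}
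We use Hardy's theorem in $\mathbb R^n$~\cite{hardy}: if $|F(v)|\le Ce^{-\alpha|v|^2}$ and $|\int e^{is\cdot v}F\,dv|\le Ce^{-\beta|s|^2}$ with $\alpha\beta>1/4$, then $F=0$. It was applied to mixed quantum states in Ref.~\cite{degosson}.

We first show that for each $V$ and $\eta>0$ there is a continuous, compactly supported $g$, with $T$ real, such that
\begin{equation}\label{approx}
\int|1_V-T|\,Q\,dv+\int|g|\,a^2ds\le\eta .
\end{equation}
Consider the pairs $(T,g)$, with complex $g$, as a subspace of $L^1(Q\,dv)\oplus L^1(a^2ds)$. Suppose that $(1_V,0)$ is not in its closure. By the Hahn--Banach theorem there are bounded functions $f,h$ with $\int_VfQ\ne0$ and
\[
\int fTQ\,dv+\int hg\,a^2ds=0\quad\text{for all }g .
\]
The Fourier transform of $F=fQ$ is then $-ha^2$. Here $Q\propto e^{-|v|^2/2\sigma_v^2}$ and $a^2=e^{-|s|^2/4\Delta^2}$, so
\[
\alpha\beta=\frac1{8\sigma_v^2\Delta^2}=\frac1{2\mu^2}>\frac14 .
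\]
Hardy's theorem forces $F=0$, a contradiction. Replacing $g(s)$ by $[g(s)+g(-s)^*]/2$ makes $T$ real and increases neither term in Eq.~\eqref{approx}.

Equations~\eqref{limm} and~\eqref{approx} give
\[
\liminf m\ge p\!\int_VQ-\eta-\ell\|g\|_1 .
\]
Choosing $V$, then $g$, then $U_0$ brings this arbitrarily close to $p$. Theorem 1(b) gives the lower bounds.

For the upper bound, $\rho$ is itself compatible, and convexity gives $E_F(\rho)\le pE_F(\rho_0)\le pS(\rho_1)$. In terms of differential entropies, $S(\rho_1)\le h(x_1)+h(k_1)-n\log2\pi$~\cite{frank}. Both $x_1$ and $\epsilon k_1$ have a bounded moment of positive order, so their entropies are bounded above. Hence
\begin{equation}\label{upper}
E_F(\rho_0)\le\log\cN+O(1),
\end{equation}
which completes the proof.
\\\\
\noindent\textbf{Proof of Theorem 3(b) and (c).}
The local unitary $(x_1,k_1,x_2,k_2)\mapsto(k_1,-x_1,-k_2,x_2)$ exchanges the two planes, and exchanges $\mu$ with $\nu$. After a rescaling, part (a) therefore gives the first case of (b).

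Each photon has position variance $A=(\mu^2+\delta^2)/(4\sigma_v^2)$ per axis. Prepare both photons in pure Gaussian packets centred at $x=0$ with this variance. Their NF JPD is that of the accidentals. The packets contribute $1/(2A)$ to the variance of each of $k_1\pm k_2$. If $\mu^2+\delta^2\ge2$, then
\[
1/(2A)\le\sigma_v^2<\sigma_u^{-2}\le4\Delta_w^2 .
\]
Classically correlated Gaussian momentum kicks can then raise these variances to $\sigma_v^2$ and $4\Delta_w^2$. The result is a separable state $\rho_k$ with the FF JPD of $\rho_0$ and the NF JPD of $\rho_1\otimes\rho_2$. If $\nu^2+\delta^2\ge2$, the same construction gives $\rho_x$ with the planes exchanged. The states
\begin{align*}
&p(\rho_x+\rho_k)+(1-2p)\rho_1\otimes\rho_2 &&(p\le1/2),\\
&(1-p)(\rho_x+\rho_k)+(2p-1)\rho_0 &&(p>1/2)
\end{align*}
are then compatible. The first is separable, and the second has $E_F\le(2p-1)\log\cN+O(1)$ by Eq.~\eqref{upper}. Theorem 2 at $s=0$ gives the matching lower bound. This proves (b) and the ``if'' part of (c).

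For the converse, assume by symmetry that $\mu^2+\delta^2<2$. For one photon, the Cauchy--Schwarz inequality gives
\[
|\av{e^{is\cdot k}}|\le e^{-\theta\cdot s/2}\sqrt{\av{e^{\theta\cdot x}}\av{e^{-\theta\cdot x}}} .
\]
Multiplying two such bounds shows that product states obey $|\phi(s)|\le e^{-\theta\cdot s}\av{\cosh(\theta\cdot u)}$. By convexity, so do all separable states. In the data, $u$ is a mixture of centred Gaussians with variances $\sigma_u^2$ and $2A\ge\sigma_u^2$, so $\av{\cosh(\theta\cdot u)}\le e^{A|\theta|^2}$. With $\theta=s/(2A)$, separability requires
\[
|\phi(s)|\le\exp[-\sigma_v^2|s|^2/(\mu^2+\delta^2)] .
\]
The data have $\phi(s)\ge p\,e^{-\sigma_v^2|s|^2/2}$, which violates this at large $|s|$.
\\\\
\noindent\textbf{Pixels and finite statistics.}
Consider the setting of Theorem 3(a), with $V$ and $g$ chosen as in its proof. For any positive function $q_s$, the arithmetic-geometric mean inequality gives
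\[
B(s)\le\tfrac12\av{[q_s(X)+1/q_s(X-s)]\,1_{u\notin U}} .
\]
Take $q_s(X)=e^{-(2s\cdot X+|s|^2)/2\Delta^2}$, clipped to $[1/\Lambda,\Lambda]$. Integrating against $|g|$ gives $\int|g|B\le\av{H(X)1_{u\notin U}}$ for every state, with $H$ bounded and Lipschitz.

For accidental pairs, $X$ tends to a centred Gaussian of variance $\Delta^2/2$. Without clipping, both terms in the bracket then have mean $a(s)^2$. By dominated convergence, the mean of $H$ tends to $\int|g|a^2$ as $\Lambda\to\infty$. True pairs contribute at most $\ell\sup H$, which is small if $U_0$ is chosen after $\Lambda$. Likewise, after enlarging $V$ slightly, we can replace $1_V$ by a Lipschitz function lying between the old and new indicators.

Thus $m$ is bounded below by a difference of two means of bounded variables, whose ranges do not depend on $\cN$. For the model, this difference is arbitrarily close to $p$. Assigning to each pixel pair its least favourable value keeps the bound valid for every state. The loss is arbitrarily small if FF pixels are a small fixed fraction of $\sigma_v$ and NF pixels have side $\epsilon$. Pairs that miss the sensor also receive the least favourable value, which requires a known upper bound on their fraction. A sensor of $O(\cN)$ pixels makes that fraction small.

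Let $W$ be the sum of the two ranges. With $N$ independent coincidences per plane, Hoeffding's inequality~\cite{hoeffding} shows that subtracting $W\sqrt{\ln(2/\alpha)/2N}$ from the empirical difference gives a lower bound on $m$ with confidence $1-\alpha$. The required $N$ is independent of $\cN$.
\\\\
\noindent\textbf{Worked example.}
Set $n=2$, $\mu=\nu=\sigma_v=1$ and $t=e^{-|s|^2/2}$, so that $\phi\ge pt$. The variances of $X$ and $u$ are $1/4$ and $\delta^2$ for true pairs, and $(1+\delta^2)/8$ and $(1+\delta^2)/2$ for accidentals. Within each class, $X$ and $u$ are independent.

Take $p=1/3$, $\delta=0.05$ and $U=\{|u|^2\le2\delta^2\ln4\}$, so that $\ell=1/4$. By Cauchy--Schwarz, any region $\mathcal R$ of $u$ contributes at most $e^{-c|s|^2}\av{\cosh(2cs\cdot X)1_{\mathcal R}}$ to $B$, for any $c$. Use $c=1$ between $U$ and $|u|^2=20\delta^2$. This region holds at most $1/4$ of the true pairs and $1/20$ of the accidentals. Use $c=2$ beyond it, where a fraction $e^{-10}$ of the true pairs lies. Then
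\[
\phi-B\ge\frac t4-\frac{t^{1.498}}{30}-\frac23t^{1.995}-2\times10^{-5}.
\]
Average Eq.~\eqref{schmidt} over a centred Gaussian $\theta$ of variance $1/2$ per axis. This replaces $e^{\theta\cdot s}$ by $t^{-1/2}$, and $\av{\cosh(2\theta\cdot X)}$ by $\av{e^{|X|^2}}<1.557$. Keep only $0.005\le t\le0.36$, where $|s|<3.3$, and use $d^2s=2\pi\,dt/t$. Integrating term by term gives
\[
d\ge\frac{0.2646-0.0120-0.0969-0.0006}{1.557\,\delta^2\ln4}>28 .
\]

For arbitrary $p$ and $U$, the four-term bound on $B$ gives
\[
B\le p\ell t+e^{-|s|^2/(1+\delta^2)}+2e^{-2|s|^2/(3+\delta^2)} .
\]
The last two terms decay faster than $t$. As $|\theta|\to\infty$, we have $\av{\cosh(2\theta\cdot X)}\sim pe^{|\theta|^2/2}$, and Eq.~\eqref{schmidt} becomes $d\ge2\pi(1-\ell)/|U|$. Shrinking $U$ gives $d\ge\delta^{-2}=400$.
\\\\
\noindent\textbf{Values for earlier criteria.}
For the double-Gaussian model at fixed $p<1$, the raw variances of $u$ and $X$ stay of order one, while those of $v$ and $w$ grow as $\epsilon^{-2}$. The covariance matrix is then that of a separable state.

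The conditional entropy of a two-component mixture is within one bit of the average over its components. Hence $h(x_1|x_2)=-p\log\cN+O(1)$ and $h(k_1|k_2)=(1-p)\log\cN+O(1)$. The bound $n\log2\pi-h(x_1|x_2)-h(k_1|k_2)$ of Ref.~\cite{schneeloch} equals $(2p-1)\log\cN+O(1)$.

For white noise, the two-basis fidelity bounds of Refs.~\cite{bavaresco,morelli} tend to $p+p-1$. In the worked example, Theorem 3(c) shows that no separable state fits the data, although all these criteria fail.

\begin{thebibliography}{99}
\bibitem{ecker} S. Ecker \textit{et al.}, Phys. Rev. X \textbf{9}, 041042 (2019).
\bibitem{walborn} S. P. Walborn, C. H. Monken, S. P\'adua, and P. H. Souto Ribeiro, Phys. Rep. \textbf{495}, 87 (2010).
\bibitem{howell} J. C. Howell, R. S. Bennink, S. J. Bentley, and R. W. Boyd, Phys. Rev. Lett. \textbf{92}, 210403 (2004).
\bibitem{gao} Y. Gao and G. Adesso, arXiv:2611.22915.
\bibitem{mishra} I. Mishra, S. Morelli, K. Baksov\'a, P. Rembold, and N. Friis, arXiv:2610.03113.
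\bibitem{schneeloch} J. Schneeloch and G. A. Howland, Phys. Rev. A \textbf{97}, 042338 (2018).
\bibitem{erker} P. Erker, M. Krenn, and M. Huber, Quantum \textbf{1}, 22 (2017).
\bibitem{bavaresco} J. Bavaresco \textit{et al.}, Nat. Phys. \textbf{14}, 1032 (2018).
\bibitem{morelli} S. Morelli, M. Huber, and A. Tavakoli, Phys. Rev. Lett. \textbf{131}, 170201 (2023).
\bibitem{ndagano} B. Ndagano \textit{et al.}, npj Quantum Inf. \textbf{6}, 94 (2020).
\bibitem{zhang} M. Zhang \textit{et al.}, arXiv:2611.33852.
\bibitem{courme} B. Courme, C. Verni\`ere, P. Svihra, S. Gigan, A. Nomerotski, and H. Defienne, arXiv:2302.03756.
\bibitem{guitter} R. Guitter \textit{et al.}, Opt. Lett. \textbf{50}, 7532 (2025).
\bibitem{rudnicki} \L. Rudnicki, D. S. Tasca, and S. P. Walborn, Phys. Rev. A \textbf{93}, 022109 (2016).
\bibitem{hardy} G. H. Hardy, J. London Math. Soc. \textbf{8}, 227 (1933); for $\mathbb R^n$, see G. B. Folland and A. Sitaram, J. Fourier Anal. Appl. \textbf{3}, 207 (1997).
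\bibitem{bennett} C. H. Bennett, H. J. Bernstein, S. Popescu, and B. Schumacher, Phys. Rev. A \textbf{53}, 2046 (1996).
\bibitem{vedral} V. Vedral and M. B. Plenio, Phys. Rev. A \textbf{57}, 1619 (1998).
\bibitem{gkp} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{tasca} D. S. Tasca, P. S\'anchez, S. P. Walborn, and \L. Rudnicki, Phys. Rev. Lett. \textbf{120}, 040403 (2018).
\bibitem{horodecki} M. Horodecki and P. Horodecki, Phys. Rev. A \textbf{59}, 4206 (1999).
\bibitem{rains} E. M. Rains, Phys. Rev. A \textbf{60}, 173 (1999).
\bibitem{devetak} I. Devetak and A. Winter, Proc. R. Soc. A \textbf{461}, 207 (2005).
\bibitem{degosson} M. de Gosson and F. Luef, Lett. Math. Phys. \textbf{80}, 69 (2007).
\bibitem{frank} R. L. Frank and E. H. Lieb, Ann. Henri Poincar\'e \textbf{13}, 1711 (2012).
\bibitem{hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
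\end{thebibliography}

\end{document}
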